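# A one-page proof of persistence for positively transverse reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feliu proved that bounded positive trajectories of a positively transverse mass-action system have no boundary ω-limit points. We give a self-contained proof made of one minimization, one inequality and one subtraction of integer vectors. It gives the same conclusion under a strictly weaker hypothesis.

## 1. The theorem and its background

A *reaction network* consists of a finite set of complexes $y\in\mathbb Z^n_{\ge0}$ and a set $E$ of reactions $r=(y\to y')$ between them. For rate constants $\kappa_r>0$, its mass-action system is

$$\dot x=\sum_{r=(y\to y')\in E}\kappa_r\,x^y\,(y'-y).$$

A trajectory is *positive* if it starts in $\mathbb R^n_{>0}$. A bounded positive trajectory exists for all $t\ge0$ and stays in $\mathbb R^n_{>0}$. Indeed, every negative term of $\dot x_i$ contains the factor $x_i$, so $\dot x_i\ge-Kx_i$ for some constant $K$. The *zero support* of a point $x$ is $\{i:x_i=0\}$.

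We recall the definitions of [F]. Let $Z\subseteq\{1,\dots,n\}$ be nonempty, and regard $\mathbb R^Z$ as the space of vectors in $\mathbb R^n$ that vanish outside $Z$.

- A *conservation law on $Z$* is a nonzero $v\in\mathbb R^Z$ with $v\cdot(y'-y)=0$ for all reactions. Then $v\cdot x(t)$ is constant along trajectories.
- $Z$ is a *siphon* if, whenever the reactant $y$ of a reaction vanishes on $Z$, so does its product $y'$. A siphon is *relevant* if no conservation law on it is nonnegative.
- $T_Z$ is the set of $a\in\mathbb R^Z$ with the following property. For every conservation law $v$ on $Z$ of inclusion-minimal support, $\min\{a_i:v_i\ne0\}$ is attained both at an index where $v$ is positive and at an index where $v$ is negative. This is the positive tropicalization $\operatorname{Trop}^+(S_Z)$ of [F].
- Call a reaction *active* if $y_i\ne y'_i$ for some $i\in Z$. Let $G_Z$ be the union of the connected components of the network that contain an active reaction. Let $P_Z$ be the convex hull of the complexes of $G_Z$, and let $P_Z(a)$ be the face on which $a\cdot y$ is minimal.

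The network is **positively transverse** if, for every relevant siphon $Z$ and every face $\Gamma$ of $P_Z$, at least one of the following holds:

- **(a)** No $a\in\mathbb R^Z$ that is positive on $Z$ has $\Gamma=P_Z(a)$.
- **(b)** Some reaction $y\to y'$ of $G_Z$ has $y\in\Gamma$ and $y'\notin\Gamma$.
- **(c)** No $a\in T_Z$ with $a\ge0$ and $\sum_i a_i=1$ has $\Gamma\subseteq P_Z(a)$.

**Theorem A** (Feliu [F, Theorem 3.4]). *If the network is positively transverse, then, for any rate constants, no bounded positive trajectory has an ω-limit point on the boundary of $\mathbb R^n_{\ge0}$.*

### Previous work

To my knowledge, the only previous proof of Theorem A is the one in [F]. Related persistence results are known for other classes of networks:

- Anderson [A] treated weakly reversible networks with one linkage class. Boros and Hofbauer [BH] gave a concise proof of permanence for them.
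- Gopalkrishnan, Miller and Shiu [GMS] treated strongly endotactic networks. Their proof was streamlined in [ACKN].
- A recent preprint of OpenAI [O] treats all weakly reversible networks. See [LNWH] for an exposition.

These results do not contain Theorem A, because positively transverse networks need not be endotactic [F, Remark 3.11].

### What is new

A *weight* on $Z$ is a vector in $\mathbb R^Z$ whose entries on $Z$ are positive integers. Let $Y$ be the set of reactants and products of active reactions. An *exit* for a weight $a$ is an active reaction $y\to y'$ with

$$a\cdot y=\min_{p\in Y}a\cdot p<a\cdot y'.$$

**Theorem B.** *Let $x(t)$ be a bounded positive trajectory of any mass-action system. Let $Z\neq\varnothing$ be inclusion-maximal among the zero supports of its ω-limit points. Then $Z$ is a relevant siphon, and some weight $a\in T_Z$ has no exit.*

The proof in [F] constructs two vectors. One is a limiting direction, which lies in $T_Z$ but may have zero entries. The other is positive and exposes a face that no reaction leaves. Theorem B gives a single integer vector with all these properties.

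The idea is to measure concentrations by integer exponents, $x_i\approx2^{-w_i}$. Along a subsequence, each integer quantity of interest is constant or strictly monotone. Its first two terms then tell whether it is bounded or tends to $\pm\infty$. So the difference of the first two exponent vectors carries all the information we need, and no limiting direction has to be constructed.

## 2. The proof

### Proof of Theorem B

**Step 1: minimize.** For $t\ge0$ and a weight $w$, put

$$F(t,w)=\sum_{i\in Z}\bigl(w_i\,x_i(t)+2^{-w_i}\bigr)>0 .$$

The infimum of $F$ is $0$: first take all $w_i$ large, then take $x(t)$ close to an ω-limit point that vanishes on $Z$.

For $j=1,2,\dots$, let $(t_j,w_j)$ minimize $F$ subject to $0\le t\le j$. The minimum exists because the $x_i$ have a positive lower bound on $[0,j]$, so only finitely many weights compete. Since $F(t_j,w_j)\to0$, we have

$$w_{j,i}\to\infty\quad\text{and}\quad x_i(t_j)\to0\qquad(i\in Z).\tag{1}$$

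In particular $t_j\to\infty$. Also $Y\neq\varnothing$, since these $x_i$ are not constant. Discard finitely many $j$ so that $t_j>0$ and $w_{j,i}\ge2$ for all $i\in Z$.

We cannot lower $F$ by decreasing $t$, or by changing one $w_i$ by $\pm1$. Therefore

$$w_j\cdot\dot x(t_j)\le0,\qquad\quad \tfrac12\,2^{-w_{j,i}}\le x_i(t_j)\le2^{-w_{j,i}}\quad(i\in Z).\tag{2}$$

Every cluster point of the bounded sequence $x(t_j)$ is an ω-limit point that vanishes on $Z$. By maximality it vanishes nowhere else, so for $i\notin Z$ the numbers $x_i(t_j)$ stay between positive constants. Together with (2), this gives a constant $C$ such that, for all $j$ and all reactions $r=(y\to y')$,

$$\kappa_r\,x(t_j)^y=c_{j,r}\,2^{-w_j\cdot y}\qquad\text{with }C^{-1}\le c_{j,r}\le C.\tag{3}$$

**Step 2: estimate.** Put $m_j=\min_{y\in Y}w_j\cdot y$. For $y\in Y$, let $d_j(y)=w_j\cdot y-m_j$, a nonnegative integer. Only active reactions contribute to $w_j\cdot\dot x$. Multiply $w_j\cdot\dot x(t_j)\le0$ by $2^{m_j}$, and use (3) and $2^{-d}d\le1$, to get

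$$\sum_{r\text{ active}}c_{j,r}\,2^{-d_j(y)}d_j(y')\;\le\;\sum_{r\text{ active}}c_{j,r}\,2^{-d_j(y)}d_j(y)\;\le\;C|E| .$$

Every term on the left is nonnegative. Hence

$$d_j(y')\le C^2|E|\;2^{d_j(y)}\qquad\text{for every active reaction }y\to y'.\tag{4}$$

**Step 3: subtract.** Every integer sequence has a subsequence that is constant or strictly monotone. Pass to a subsequence, renumbered from $j=1$, along which each of the finitely many integer sequences

$$w_{j,i},\qquad w_{j,k}-w_{j,i},\qquad d_j(y)\qquad\quad(i,k\in Z,\ y\in Y)$$

is constant or strictly monotone. Set

$$\boxed{\,a=w_2-w_1\,}.$$

By (1), each $w_{j,i}$ is strictly increasing, so $a$ is a weight.

*The weight $a$ has no exit.* Being nonnegative, each sequence $d_j(y)$ is constant or increases strictly to $\infty$. At least one is constant, because $\min_Yd_2=0$. Since

$$a\cdot y=(m_2-m_1)+\bigl(d_2(y)-d_1(y)\bigr),$$

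the minimizers of $a\cdot y$ on $Y$ are exactly the $y$ for which $d_j(y)$ is constant. If such a $y$ is the reactant of an active reaction $y\to y'$, then $d_j(y')$ is bounded by (4), hence constant. So $y'$ is a minimizer too.

*The weight $a$ lies in $T_Z$.* Let $v$ be any conservation law on $Z$. By (1), the constant $v\cdot x(t)$ is $0$. Choose $i$ in the support of $v$ with $a_i$ minimal. Then

$$\sum_{k\in Z\setminus\{i\}}\frac{v_k}{v_i}\,\frac{x_k(t_j)}{x_i(t_j)}=-1\qquad\text{for all }j .$$

If $a_k>a_i$, then $w_{j,k}-w_{j,i}$ increases from $j=1$ to $j=2$, so it tends to $\infty$. By (2), the $k$-th term then tends to $0$. As the sum is always $-1$, some $k$ must have $a_k=a_i$ and $v_k/v_i<0$, as required.

*The set $Z$ is a relevant siphon.* A reaction whose reactant vanishes on $Z$ and whose product does not would have $a\cdot y=0<a\cdot y'$, and would be an exit. So $Z$ is a siphon. It is relevant because, as just shown, every conservation law on $Z$ has entries of both signs. ∎

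### Proof of Theorem A

Suppose a bounded positive trajectory has a boundary ω-limit point. Choose an inclusion-maximal zero support $Z$ of an ω-limit point. By Theorem B, $Z$ is a relevant siphon and some weight $a\in T_Z$ has no exit. Put $\Gamma=P_Z(a)$.

The vector $a$ violates (a), and the vector $a/\sum_i a_i$ violates (c). A reaction as in (b) would have $a\cdot y<a\cdot y'$, so it would be active. Its reactant would minimize $a$ on $P_Z\supseteq Y$, so it would be an exit. Thus (b) fails too, and the network is not positively transverse. ∎

## 3. A strictly weaker hypothesis

Theorem B immediately gives the following criterion.

**Corollary C.** *Suppose that, for every relevant siphon $Z$, every weight in $T_Z$ has an exit. Then no bounded positive trajectory has a boundary ω-limit point.*

The proof of Theorem A shows that positively transverse networks satisfy this hypothesis. The converse is false.

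**Example.** Consider the network

$$X_1\to2X_1+X_2,\qquad 2X_2\to X_1+3X_2,\qquad X_1+2X_2\to X_2 .$$

Its only siphon is $Z=\{1,2\}$. The conservation laws are the nonzero multiples of $(1,-1)$, so $Z$ is relevant and $T_Z=\{a:a_1=a_2\}$. The first reaction is an exit for every weight in $T_Z$, so Corollary C applies.

However, the vertex $\Gamma=\{X_2\}$ of $P_Z$ violates (a), (b) and (c). It equals $P_Z((2,1))$, no reaction starts there, and it lies in $P_Z((\tfrac12,\tfrac12))$. So the network is not positively transverse.

**Remark.** The values of the rate constants enter only through (3). All three results therefore hold for continuous time-dependent rates $\kappa_r(t)$ that stay between two positive constants.

## 4. Comparison and credit

The proof above uses no result from the literature. It replaces the parts of the original proof as follows.

| Task | In [F] | Here |
|---|---|---|
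| Find suitable times near the boundary | Entropy, shrinking boxes, last entry times and the mean value theorem (Proposition 2.2) | Minimize $F$ |
| Show that no reaction leaves the dominant complexes | Limits in two simplices and a three-case analysis (Proposition 2.3) | Inequality (4) |
| Expose those complexes by a positive vector | Orthogonal decomposition of the logarithms, with asymptotics for both components (Proposition 2.3) | $a=w_2-w_1$ |
| Bring in the tropical condition | A further simplex limit for each circuit, and an inclusion of faces linking the two vectors (Proposition 2.5, Corollary 2.7) | The same $a$ lies in $T_Z$ |
| Show that $Z$ is a siphon | A theorem of Angeli, De Leenheer and Sontag [ADS] | Immediate, as $a$ has no exit |

Several ideas are borrowed. The choice of a maximal zero support appears in [BH] and [F]. Step 2 is an integer form of an estimate in [BH, §5], which is traced there to [DFJN] and has a counterpart in [F]. The cancellation of dominant terms in a conservation law is the standard tropical argument, as in [F, Proposition 2.5].

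The function $\min_wF$ is a piecewise linear analogue of the entropy $\sum_{i\in Z}x_i(1-\log x_i)$. Minima of affine functions, built by induction on the dimension, serve as barriers in [O]. Relating the asymptotic order of monomials to linear functionals goes back to [A, GMS, ACKN]. The subsequence in Step 3 is extracted as in the usual proof of Dickson's lemma.

The new ingredients are the joint minimization over times and integer weights, and the use of $w_2-w_1$ as a single witness for all the conditions.
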